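\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\cl{\operatorname{cl}}
\newcommand\lin{\operatorname{lin}}
\newcommand\face{\operatorname{face}}
\newcommand\rk{\operatorname{rk}}
\newcommand\spn{\operatorname{span}}
\newcommand\coll{\operatorname{Coll}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Quasi-isometric rigidity of symmetric cones]
{Quasi-isometric rigidity of symmetric cones in the Hilbert and Thompson geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Hilbert geometry quasi-isometric to an irreducible symmetric space of non-compact type and rank at least two is the projective space of a symmetric cone. No group action and no boundary regularity are assumed. Thus, an irreducible symmetric cone of rank at least three is determined, among all convex cones, by the large-scale geometry of its Hilbert metric. We prove the same for the Thompson metric.
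\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an open convex cone in a finite-dimensional real vector space $V$, and suppose that its closure contains no line. Write $x\le y$ when $y-x\in\cl C$. From the \emph{gauge} $M(x,y):=\inf\{\lambda>0\mid x\le\lambda y\}$ one builds the Funk, Hilbert, and Thompson distances
\begin{align*}
d_F(x,y)&:=\log M(x,y),\\
d_H(x,y)&:=d_F(x,y)+d_F(y,x),\\
d_T(x,y)&:=\max\big(d_F(x,y),d_F(y,x)\big).
\end{align*}
The last is a metric on $C$. The second is a metric on the projective space $D:=P(C)$, and $(D,d_H)$ is called a \emph{Hilbert geometry}.

The isometries of these metrics were found by Walsh~\cite{walsh}. Call a map $\phi$ \emph{gauge-preserving} if $M(\phi x,\phi y)=M(x,y)$, and \emph{gauge-reversing} if $M(\phi x,\phi y)=M(y,x)$. Walsh proved that each isometry of $D$ comes from a map of one of these two kinds, and that the second kind occurs exactly when $C$ is \emph{symmetric}, that is, homogeneous and self-dual. Roelands and Tiersma~\cite{rt} have extended the latter result to infinite dimensions.

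In this paper, we ask whether the symmetric cones can still be recognised when distances are known only up to quasi-isometry. For the two simplest families they cannot. The Hilbert geometries quasi-isometric to a simplex are precisely the polytopes of the same dimension~\cite{bernig,cv2,vernicos}. Every smooth domain with positively curved boundary is quasi-isometric to an ellipsoid~\cite{cv1}; see~\cite{benoist1} for Gromov hyperbolic domains in general. We show that this flexibility disappears completely in higher rank.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible symmetric space of non-compact type and rank at least two. If a Hilbert geometry $P(C)$ is quasi-isometric to $X$, then $C$ is a symmetric cone, and $P(C)$ with its invariant Riemannian metric is homothetic to $X$.
\end{theorem}

Kleiner and Leeb~\cite{kl}, and Eskin and Farb~\cite{ef}, proved that such spaces $X$ are quasi-isometrically rigid among symmetric spaces. In Theorem~\ref{thm:main}, the second space is an arbitrary convex domain. When a discrete group acts cocompactly on the domain, the conclusion can be deduced from their work, Margulis superrigidity, and Benoist's description of Zariski closures~\cite{benoist2}. Zimmer's rank rigidity theorem~\cite{zimmer} also assumes a cocompact action. Here, the domain is not assumed to have any non-trivial automorphism.

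We obtain a large-scale version of Walsh's theorem.

\begin{corollary}\label{cor:qi}
Let $C_0$ be an irreducible symmetric cone of rank at least three, and let $C$ be any cone. If there is a quasi-isometry $P(C_0)\to P(C)$, then $C$ is linearly isomorphic to $C_0$, and the quasi-isometry is within bounded distance of the projective action of a gauge-preserving or gauge-reversing map.
\end{corollary}

Irreducibility cannot be dropped from Theorem~\ref{thm:main}, since the Cartesian product of two discs is quasi-isometric to the product of two hyperbolic planes. For reducible spaces we have the following.

\begin{theorem}\label{thm:type}
Let $X$ be a symmetric space of non-compact type, all of whose factors of rank one are real hyperbolic spaces. Then, $X$ is quasi-isometric to some Hilbert geometry if and only if each of its irreducible factors has root system of type~$A$.
\end{theorem}

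For example, no Hilbert geometry is quasi-isometric to a Siegel upper half-space of genus at least two. Our method does not decide whether a complex, quaternionic, or octonionic hyperbolic space can be quasi-isometric to a Hilbert geometry.

The Thompson metric is equally rigid.

\begin{theorem}\label{thm:thompson}
Let $C_0$ be an irreducible symmetric cone of rank at least three. Any cone whose Thompson geometry is quasi-isometric to that of $C_0$ is linearly isomorphic to $C_0$.
\end{theorem}

Our overall strategy, which passes from asymptotic cones to flats and then to the building at infinity, is that of Kleiner and Leeb. The idea of comparing patterns of walls through a derivative is used by Fisher and Whyte~\cite{fw}. What replaces non-positive curvature on the side of $D$ is that addition in $C$ becomes, at large scale, a supremum operation. This lets us use the projections of max-plus convexity~\cite{cgq,ds}. Related structures appear in the work of Haettel~\cite{haettel} on lattices, and of Flamm and Parreau~\cite{fp} on non-Archimedean Hilbert geometry. Our last step is in the spirit of the characterisations of the Veronese surface in~\cite{kp,lnt}.

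Background is collected in Section~\ref{sec:prelim}. In Section~\ref{sec:cones}, we study asymptotic cones of Hilbert geometries and prove Theorem~\ref{thm:type}. We compute the Funk distance on apartments in Section~\ref{sec:apartments}, and deduce in Section~\ref{sec:flats} that flats are mapped close to simplices. Theorem~\ref{thm:main} and Corollary~\ref{cor:qi} are proved in Section~\ref{sec:homogeneity}, and Theorem~\ref{thm:thompson} in Section~\ref{sec:thompson}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Faces}

We identify $D$ with a bounded cross section of $C$. Its Hilbert balls are compact and convex, and straight lines are geodesics. The intersection of $D$ with an affine subspace is a Hilbert geometry whose metric is the restriction of $d_H$. We write $\coll(D)$ for the group of collineations, that is, of projective maps preserving $D$.

For $x\in\cl C$, the smallest face of $\cl C$ containing $x$ is
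\[
\face(x):=\{y\in\cl C\mid y\le\lambda x\text{ for some }\lambda>0\}.
\]

\begin{lemma}\label{lem:faces}
Let $x_k$ and $y_k$ be sequences in $D$ converging to $x$ and $y$ in $\cl D$. If $d_H(x_k,y_k)$ is bounded, then $\face(x)=\face(y)$. In particular, $x=y$ if $x$ is an extreme point.
\end{lemma}

\begin{proof}
The Funk distance is non-negative on a cross section. So, $d_H(x_k,y_k)\le\delta$ implies $e^{-\delta}x_k\le y_k\le e^{\delta}x_k$. Pass to the limit.
\end{proof}

Let $Q$ be a closed convex cone containing no line. An \emph{$\epsilon$-system} for $Q$ is a family of pairs $(x_i,f_i)$, where $x_i\in Q$ and $f_i$ is a linear functional on $\lin Q$ that is non-negative on $Q$, such that $f_i(x_i)=1$ and $f_i(x_j)<\epsilon$ for $i\ne j$. Let $\rk Q$ be the largest $m$ for which there are $\epsilon$-systems of size $m$ for all $\epsilon>0$.

\begin{lemma}\label{lem:rank}
Let $Q'$ be a proper face of $Q$. Then, $\rk Q\ge\rk Q'+1$. If equality holds, then any two linear functionals on $\lin Q$ that are non-negative on $Q$ and vanish on $Q'$ are proportional.
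\end{lemma}

\begin{proof}
Since $Q'=Q\cap\lin Q'$, each functional that is non-negative on $Q'$ is a limit of restrictions of functionals that are non-negative on $Q$. So, an $\epsilon$-system for $Q'$ gives one for $Q$ of the same size, with its points in $Q'$. Suppose that $(y_j,g_j)$ is another $\epsilon$-system for $Q$, with every $g_j$ vanishing on $Q'$. For small $t>0$, the pairs $(ty_j,g_j/t)$ may be added to the first system.

A system $(y_j,g_j)$ of size one exists, by the supporting hyperplane theorem. Now suppose that $g$ and $g'$ are as in the statement and are not proportional. Let $\alpha<\beta$ be the infimum and supremum of $g/(g+g')$ on the part of $Q$ where $g+g'>0$. Put $g_1:=g-\alpha(g+g')$ and $g_2:=\beta(g+g')-g$. Suitably scaled points at which the ratio is close to $\beta$ and to $\alpha$ give a system of size two.
\end{proof}

\subsection{Quasi-isometries}

A map $q$ between metric spaces is a \emph{quasi-isometric embedding} if, for some $L\ge1$,
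\[
d(x,y)/L-L\le d(qx,qy)\le Ld(x,y)+L,\qquad\text{for all $x$ and $y$}.
\]
It is a \emph{quasi-isometry} if, in addition, its image is $L$-dense. The next lemma is a standard consequence of Borsuk's theorem.

\begin{lemma}\label{lem:borsuk}
Let each of $Y$ and $Y'$ be a Hilbert geometry or a Hadamard manifold, and let $q\colon Y\to Y'$ be a quasi-isometric embedding. Then, $q$ is within bounded distance of a continuous map, and $\dim Y\le\dim Y'$. If the dimensions are equal, then $q$ is a quasi-isometry.
\end{lemma}

\begin{proof}
Balls in $Y'$ are convex, so we may make $q$ continuous using a partition of unity and barycentres. Identify $Y$ with $\R^m$ so that lines through the origin are unit-speed geodesics, and identify $Y'$ topologically with $\R^n$. If $y$ lies on a large sphere and $t\in[0,1]$, then $q(y)\ne q(-ty)$. So, on this sphere, $q(y)-q(0)$ is homotopic in $\R^n\setminus\{0\}$ to the odd map $q(y)-q(-y)$. By Borsuk's theorem, $m\le n$, and the degree is odd if $m=n$. In this case $q$, being proper, is surjective.
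\end{proof}

\subsection{Euclidean buildings}

Let $X$ be a symmetric space of non-compact type and rank $r$. Every asymptotic cone $B$ of $X$ is a thick Euclidean building of rank $r$, by~\cite[Theorem~5.2.1]{kl}. Its \emph{apartments} are isometric to $\R^r$, cover $B$, and include the ultralimits of maximal flats. Every affine hyperplane of an apartment that is parallel to the kernel of a root is a \emph{wall}. We use only the following properties; see~\cite{kleiner,kl,parreau}.
\begin{itemize}
\item[(B1)] Compact subsets of $B$ have topological dimension at most $r$.
\item[(B2)] If $a$ is a point of an apartment $A$, then there is a non-expansive retraction of $B$ onto $A$ under which $a$ has no preimage other than itself.
\item[(B3)] Each wall bounds three half-apartments with disjoint interiors.
\end{itemize}

\subsection{Symmetric cones}\label{sec:symmetric}

For the facts in this subsection, see~\cite{fk,helgason,salzmann}. The irreducible symmetric cones of rank $r+1\ge3$ are the cones $C_0$ of positive definite Hermitian matrices of size $r+1$ over the reals, complex numbers, or quaternions, or over the octonions when $r=2$. Up to scale, their projective spaces $X=P(C_0)$ are exactly the irreducible symmetric spaces of non-compact type with root system $A_r$. The Hilbert and Riemannian metrics on $X$ are bi-Lipschitz equivalent. The identity component $G$ of $\coll(X)$ is also that of the Riemannian isometry group, and is a simple group.

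The extreme points of $\cl X$ form an $r$-dimensional projective space $\PP$ over the division algebra in question. Its subspaces correspond to the faces of $\cl C_0$. A \emph{frame} is an ordered $(r+1)$-tuple of points of $\PP$ not lying in a hyperplane. We use the same symbol for a point of $\PP$ and for a generator of the corresponding ray. The group $G$ acts faithfully on $\PP$. It is generated by \emph{central collineations}, that is, by elements fixing every line through some point, called the centre.

For a finite set $N$, the function $|u|:=\max_iu_i-\min_iu_i$ is a norm on $\R^N/\R\one$. Let $\A:=\R^{r+1}/\R\one$, and let $e_0,\dots,e_r$ be the standard basis of $\R^{r+1}$. Generators $p_0,\dots,p_r$ of a frame define a \emph{chart}
\[
a\colon\A\to X,\qquad a(u):=P\Big(\sum_ie^{u_i}p_i\Big),
\]
which satisfies $d_H(a(u),a(v))=|u-v|$. The images of the charts are the maximal flats, and the roots are multiples of the functions $u_i-u_j$. Any two points of $X$ lie in a common flat. The charts form a single $G$-orbit, and so a connected set. Matrix inversion is an isometry of $X$ that takes each chart to a map of the form $u\mapsto a'(-u)$, with $a'$ a chart.

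\section{Asymptotic cones}\label{sec:cones}

In this section, $X$ is any symmetric space of non-compact type, $r$ is its rank, and $q\colon X\to D$ is a quasi-isometry. By Lemma~\ref{lem:borsuk}, we may take $q$ to be continuous.

Fix a non-principal ultrafilter $\omega$, base-points $o_k\in X$, and scales $\lambda_k\to\infty$. Let $B$ and $Z$ be the asymptotic cones of $X$ and $D$, based at $o_k$ and $q(o_k)$. Then, $q$ induces an $L$-bi-Lipschitz bijection $\Phi\colon B\to Z$.

\subsection{The order structure}

Let $\hat Z$ be the corresponding asymptotic cone of $(C,d_T)$. For points $x=(x_k)$ and $y=(y_k)$ of $\hat Z$, and $t\in\R$, define
\[
F(x,y):=\lim_\omega\frac{d_F(x_k,y_k)}{\lambda_k},\qquad
x+t:=(e^{t\lambda_k}x_k),\qquad x\vee y:=(x_k+y_k).
\]
The function $F$ satisfies the triangle inequality, and
\begin{equation}\label{eqn:join}
\begin{aligned}
F(x+s,y+t)&=F(x,y)+s-t,\\
F(x\vee y,z)&=\max\big(F(x,z),F(y,z)\big).
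\end{aligned}
\end{equation}
The second equation holds because $M(x_k+y_k,z_k)$ lies between the maximum and the sum of $M(x_k,z_k)$ and $M(y_k,z_k)$. Write $x\le y$ if $F(x,y)\le0$. This is a partial order, and $x\vee y$ is the least upper bound of $x$ and $y$; in particular, it is well defined. The space $Z$ is the quotient $\hat Z/\R$, with the metric $F(x,y)+F(y,x)$. Maps and sets that are compatible with adding constants will be denoted by the same symbols as their quotients.

Let $N\subset\hat Z$ be finite and non-empty. Let $\spn N$ be the set of points $\bigvee_{n\in N}(n+t_n)$, with $t\in\R^N$. Define $\theta\colon\hat Z\to\R^N$ and $\pi\colon\hat Z\to\spn N$ by
\[
\theta_n(x):=-F(n,x)\qquad\text{and}\qquad\pi(x):=\bigvee_{n\in N}\big(n+\theta_n(x)\big).
\]
So, $\theta_n(x)$ is the largest $t$ such that $n+t\le x$. Both maps preserve the order and commute with adding constants. Put $\Lambda_N:=\theta(\hat Z)$.

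\begin{lemma}\label{lem:projection}
\begin{enumerate}
\item We have $N\subset\spn N$, and $\pi$ is a retraction onto $\spn N$ satisfying $\pi(x)\le x$ and $\theta(\pi x)=\theta(x)$.
\item For all $x,y\in\hat Z$, we have $F(\pi x,\pi y)=\max_n(\theta_n(x)-\theta_n(y))\le F(x,y)$. In particular, $\theta$ is an isometry from $\spn N$ onto $\Lambda_N$.
\item The set $\Lambda_N$ is closed under coordinatewise minimum. It contains no non-empty open subset of an affine subspace of dimension $r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking all but one of the $t_n$ very negative shows that $N\subset\spn N$. We have $n+\theta_n(x)\le\pi(x)\le x$, and so $\theta(\pi x)=\theta(x)$. If $x=\bigvee(n+t_n)$, then $t_n\le\theta_n(x)$, and so $\pi(x)=x$. This proves (i). Statement (ii) follows from~\eqref{eqn:join}, (i), and the triangle inequality.

Given $x$ and $y$, put $t:=\min(\theta(x),\theta(y))$ and $z:=\bigvee(n+t_n)$. Then, $\theta(z)\ge t$. Also, $z\le x$ and $z\le y$, and so $\theta(z)=t$. Finally, $\Lambda_N/\R\one$ embeds in $Z$, which is homeomorphic to $B$, and (B1) applies.
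\end{proof}

\begin{lemma}\label{lem:rankbound}
We have $\rk\cl C\le r+1$.
\end{lemma}

\begin{proof}
Otherwise, there is for each $k$ an $e^{-k}$-system $(x_i,f_i)$ of size $r+2$. Perturbing it, we may assume that its points lie in $C$. For $u\in[0,1]^{r+2}$, let $y_k(u):=\sum_je^{ku_j}x_j$. Then, $e^{ku_i}\le f_i(y_k(u))\le(r+2)e^{ku_i}$. So, $d_F(y_k(u),y_k(v))$ is within $\log(r+2)$ of $k\max_i(u_i-v_i)$. The asymptotic cone of $D$ with scales $k$, based near $y_k(0)$, therefore contains a cube of dimension $r+1$. This contradicts (B1).
\end{proof}

\subsection{Images of apartments and walls}

\begin{lemma}\label{lem:cover}
Let $\Pi\colon Z\to Z$ be non-expansive, and let $K$ be a closed ball in an apartment, with centre $a$ and radius $\rho$. If each point of $\Phi(K)$ is within $\rho/2L$ of a fixed point of $\Pi$, then $\Phi(a)\in\Pi(Z)$.
\end{lemma}

\begin{proof}
The map $g:=\Phi^{-1}\Pi\Phi$ moves the points of $K$ by at most $\rho$. Let $\varrho$ be the retraction given by (B2). Then, $x\mapsto a+x-\varrho g(x)$ maps $K$ into itself, and so has a fixed point $x$. We have $\varrho g(x)=a$, and hence $g(x)=a$.
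\end{proof}

A \emph{braid subspace} of $\R^N$ is a non-empty affine subspace defined by equations of the form $u_i-u_j=\text{constant}$. It determines a partition of $N$ into \emph{blocks}, and its direction is spanned by the indicator vectors $\one_I$ of the blocks $I$. We measure its dimension in $\R^N/\R\one$, so that the dimension is one less than the number of blocks. Non-empty intersections and coordinate projections of braid subspaces are braid subspaces.

\begin{lemma}\label{lem:polyhedral}
Let $K$ be a compact subset of a finite union of apartments. There is a finite set $N_0\subset\hat Z$ such that the following holds for every finite $N\supset N_0$. The set $\Phi(K)$ lies in $\spn N$, and $\theta\Phi(K)$ lies in a finite union of braid subspaces of dimension at most $r$.
\end{lemma}

\begin{proof}
Let $K'$ be the closed $1$-neighbourhood of $K$ in the union of the given apartments. Choose $N_0$ so that its image in $Z$ is a $1/2L$-net of $\Phi(K')$.

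Let $\Gamma\subset\Lambda_N$ be the set of points $\min_{n\in N}(\theta(n)+t_n)$, with $t\in\R^N$. Define $\pi'\colon\R^N\to\Gamma$ by
\[
\pi'(u):=\min_{n\in N}\Big(\theta(n)+\max_i\big(u_i-\theta_i(n)\big)\Big).
\]
This map preserves the order and commutes with adding constants, and so is non-expansive. It fixes each $\theta(n)$. Thus, $\Pi:=(\theta|_{\spn N})^{-1}\pi'\theta$ is non-expansive and fixes $N$. By Lemma~\ref{lem:cover}, we have $\Phi(K)\subset\Pi(Z)$. So, $\Phi(K)\subset\spn N$ and $\theta\Phi(K)\subset\Gamma$.

Let $u=\min_n(\theta(n)+t_n)$ be a point of $\Gamma$. As in~\cite{ds}, form the bipartite graph in which $i$ is joined to $n$ when $u_i=\theta_i(n)+t_n$. Add a small constant to the $u_i$ and $t_n$ in each connected component, the constants being independent. The result is again a point of $\Gamma$. So, $\Gamma$ contains a neighbourhood of $u$ in a braid subspace that depends only on the graph. There are finitely many graphs, and the dimensions are at most $r$ by Lemma~\ref{lem:projection}(iii).
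\end{proof}

\begin{lemma}\label{lem:walls}
Let $K$ be a compact subset of a wall, and let $N\subset\hat Z$ be finite and non-empty. Then, $\theta\Phi(K)$ lies in a finite union of braid subspaces of dimension at most $r-1$.
\end{lemma}

\begin{proof}
Enlarging $N$ only adds coordinates, so we may take $N$ as large as we please. Let $K'$ be a compact neighbourhood of $K$ in the union of the three half-apartments given by (B3). By Lemma~\ref{lem:polyhedral}, we may assume that $\theta\Phi$ embeds $K'$ in a finite union of distinct braid subspaces of dimension at most $r$. By invariance of domain, no neighbourhood in $K'$ of a point of $K$ embeds in $\R^r$. So, the image of each point of $K$ lies in two of these subspaces, and hence in their intersection.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $U$ be an open subset of an apartment, and let $N$ have $r+1$ elements. Suppose that $\psi:=\theta\Phi\colon U\to\A$ is a bi-Lipschitz embedding. Wherever $\psi$ is differentiable, its derivative maps the kernel of each root onto one of the hyperplanes $u_i=u_j$.
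\end{lemma}

\begin{proof}
The derivative at such a point $a$ is invertible. Each root gives a wall through $a$. By Lemma~\ref{lem:walls}, a neighbourhood of $a$ in this wall is mapped into a finite union of braid hyperplanes through $\psi(a)$. So, the derivative maps the kernel of the root into the union of the hyperplanes $u_i=u_j$, and hence onto one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Suppose that $X$ is quasi-isometric to $D$. Apply Lemma~\ref{lem:polyhedral} to a ball in an apartment. For reasons of dimension, some open subset $U$ of the ball is mapped into a single braid subspace of dimension $r$. Keeping one coordinate from each block, we get a map $\psi$ as in Lemma~\ref{lem:derivative}. By Rademacher's theorem, it is differentiable at some point.

The derivative there identifies the root hyperplanes with distinct edges of the complete graph on $r+1$ vertices. Consider the edges coming from an irreducible factor of rank $s$. They form a connected graph, since the roots of the factor cannot be divided into two sets with independent spans. The corresponding functions $u_i-u_j$ span a space of dimension $s$, and so this graph has $s+1$ vertices. Thus, the factor has at most $s(s+1)/2$ root hyperplanes. For $s\ge2$, the only irreducible root system with so few is $A_s$.

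Conversely, a factor of type $A$ is bi-Lipschitz equivalent to a Hilbert geometry, by Section~\ref{sec:symmetric} and Klein's model. The Hilbert Finsler norm of a Cartesian product of domains lies between the maximum and the sum of the norms of the factors. So, the product of these domains is bi-Lipschitz equivalent to $X$.
\end{proof}

\section{The Funk distance on an apartment}\label{sec:apartments}

From here until the end of Section~\ref{sec:homogeneity}, we assume that $X$ is irreducible and that $r\ge2$. By Theorem~\ref{thm:type}, we may take $X=P(C_0)$ as in Section~\ref{sec:symmetric}.

Let $a_k$ be a sequence of charts, and take $o_k:=a_k(0)$. Then, $\alpha(u):=(a_k(\lambda_ku))$ parametrises an apartment of $B$. Let $\Delta:=\{u\in\A\mid |u|<2\}$. For a subset of $\A$, we denote its preimage in $\R^{r+1}$ by a hat.

Choose $N$ as in Lemma~\ref{lem:polyhedral} for the set $\alpha(\cl\Delta)$. Then, $\Theta:=\theta\Phi\alpha$ is a bi-Lipschitz embedding of $\cl\Delta$ in the union of a finite family of braid subspaces of dimension at most $r$. We may assume that this family is closed under taking non-empty intersections. Let $Y$ be the set of points of $\Delta$ that are mapped into a member of dimension at most $r-2$. This set is closed in $\Delta$, and its $(r-1)$-dimensional Hausdorff measure is zero. In particular, $\Delta\setminus Y$ is connected, and almost every segment avoids $Y$.

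\begin{lemma}\label{lem:local}
Each point of $\Delta\setminus Y$ has a connected open neighbourhood $U$ with the following property. There are $n_0,\dots,n_r\in N$ such that, on the preimage of $\Theta(U)$ in $\R^N$, each coordinate $\theta_n$ is the minimum of at most two functions of the form $\theta_{n_j}+\text{constant}$.
\end{lemma}

\begin{proof}
Let $z$ be the image of the point, and let $S$ be the smallest member of the family containing $z$. If $\dim S=r$, then a neighbourhood of the point is mapped into $S$, and we take one index from each block.

Suppose that $\dim S=r-1$. Any other member through $z$ has dimension $r$ and contains $S$. It is the union of $S$ and two \emph{pages}, a page being a set $\{s+t\one_J\mid s\in S,\ t>0\}$ with $J$ a non-empty proper subset of a block of $S$.

Let $O$ be a convex open neighbourhood of $z$ that meets neither $\Theta(\partial\Delta)$ nor any member not containing $z$. Then, $\Theta(\Delta)\cap O$ is a topological $r$-manifold and is closed in $O$. By invariance of domain, it contains the intersection of $O$ with any page that it meets. It meets some page, and so contains $S\cap O$. Being a manifold, it meets exactly two pages. Let these be given by subsets $J_1$ and $J_2$ of blocks $I_1$ and $I_2$.

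Put $J_1':=I_1\setminus J_1$ and $J_2':=I_2\setminus J_2$. These sets are distinct, and we may assume that $J_2'\not\subset J_1'$. For $s\in S$ near $z$ and small $t_1>t_2>0$, the points $s-t_1\one_{J_1'}$ and $s-t_2\one_{J_2'}$ lie in the two pages, and in $\Lambda_N$. So, $\Lambda_N$ contains their minimum,
\[
s-t_1\one_{J_1'}-t_2\one_{J_2'\setminus J_1'}.
\]
Unless $J_1'\cup J_2'$ is a block, these points fill an open subset of an affine subspace of $\R^N$ of dimension $r+2$, contrary to Lemma~\ref{lem:projection}(iii).

Hence, $J_1$ and $J_2$ are disjoint subsets of a single block $I$. Take $n_0\in J_1$ and $n_1\in J_2$, and take one index from each of the other blocks. Measure coordinates from a representative of $z$. On the two pages, $\theta_n$ equals $\theta_{n_0}$ if $n\in J_1$, equals $\theta_{n_1}$ if $n\in J_2$, and equals $\min(\theta_{n_0},\theta_{n_1})$ for the remaining $n\in I$.
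\end{proof}

\begin{proposition}\label{prop:funk}
There are a constant $c\ne0$ and a lift $\hat\Phi\colon\hat\Delta\to\hat Z$ of $\Phi\alpha$ such that
\begin{equation}\label{eqn:funk}
F(\hat\Phi u,\hat\Phi v)=\max_jc(u_j-v_j),\qquad\text{for all $u,v\in\hat\Delta$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ and $n_0,\dots,n_r$ be as in Lemma~\ref{lem:local}. The norm of $\Theta(u)-\Theta(v)$, for $u,v\in U$, can be computed from these $r+1$ coordinates alone. So, they define a bi-Lipschitz embedding $\psi\colon U\to\A$. By Lemma~\ref{lem:derivative}, its derivative almost everywhere permutes the hyperplanes $u_i=u_j$.

A linear automorphism of $\A$ with this property permutes the lines $\R e_i$, since these are the lines lying in the greatest number of the hyperplanes. The only linear relation among the $e_i$ in $\A$ is $\sum e_i=0$. So, the automorphism is a non-zero multiple of a permutation of the coordinates.

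Thus, $\psi$ is $1$-quasiconformal for the Euclidean structure on $\A$. It is therefore smooth, by Weyl's lemma if $r=2$ and by Gehring's form of Liouville's theorem~\cite{gehring} if $r\ge3$. So, the permutation is constant, and we may renumber to make it trivial. A smooth map in dimension at least two whose derivative is everywhere a multiple of the identity is affine. Hence, $\psi(u)=cu+\text{constant}$, for some $c\ne0$.

It follows that there is a lift $\hat\Phi_U\colon\hat U\to\hat Z$ of $\Phi\alpha$ such that $\theta_{n_j}\hat\Phi_U(u)=cu_j+\text{constant}$, for each $j$. Every $\theta_n\hat\Phi_U$ is a minimum of functions of this form. So, it is locally concave, and~\eqref{eqn:funk} holds for $\hat\Phi_U$ by Lemma~\ref{lem:projection}(ii).

At almost every point, the differentials of the functions $\theta_n\hat\Phi_U$ form the set $\{c\,du_0,\dots,c\,du_r\}$. Changing the lift translates this set. Since $r\ge2$, a translate of it is of the same form only if the translation is trivial and $c$ is unchanged. So, $c$ is the same throughout the connected set $\Delta\setminus Y$, and any two of the local lifts differ by a locally constant function.

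Fix $n\in N$. The differentials of the functions $\theta_n\hat\Phi_U$ combine to give a bounded closed $1$-form on $\hat\Delta\setminus\hat Y$. The set $\hat Y$ is relatively closed, and its Hausdorff measure of codimension one is zero. So, the form is closed on all of $\hat\Delta$ in the sense of distributions, and is the differential of a Lipschitz function $f$. Let $\hat\Phi$ be the lift satisfying $\theta_n\hat\Phi=f$. Away from $\hat Y$, it agrees locally with the lifts $\hat\Phi_U$, up to constants.

Every coordinate of $\theta\hat\Phi$ is concave on each segment avoiding $\hat Y$, and hence, by continuity, on $\hat\Delta$. So, by Lemma~\ref{lem:projection}(ii), the left-hand side of~\eqref{eqn:funk} is convex in $v$. If $u\notin\hat Y$, then it agrees with the right-hand side for $v$ near $u$, and is therefore at least as large for all $v$. The opposite inequality follows from the triangle inequality along any segment avoiding $\hat Y$. Continuity completes the proof.
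\end{proof}

\begin{lemma}\label{lem:sign}
After composing $q$ with inversion if necessary, we have $c>0$ for every sequence of charts and scales.
\end{lemma}

\begin{proof}
Given a chart $a$ and $R>0$, let $x$, $y$, and $z$ be the images under $qa$ of $0$, $Re_0$, and $Re_0+Re_1$. Define
\[
\tau(a,R):=d_F(y,x)+d_F(z,y)+d_F(x,z)-d_F(x,y)-d_F(y,z)-d_F(z,x).
\]
This does not depend on the representatives chosen in $C$. By~\eqref{eqn:funk}, the $\omega$-limit of $\tau(a_k,\lambda_k)/\lambda_k$ is $c$. Since $c$ is never zero, there is an $R_0$ such that $\tau(a,R)\ne0$ for all charts $a$ and all $R\ge R_0$. The function $\tau$ is continuous and the set of charts is connected, so the sign of $\tau$ is constant for $R\ge R_0$. Composing with inversion replaces $u$ by $-u$ in~\eqref{eqn:funk}, and so changes this sign.
\end{proof}

We assume from now on that $c>0$.

\begin{lemma}\label{lem:span}
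If $|u|\le1$, then $\hat\Phi u$ lies in the span of $\hat\Phi e_0,\dots,\hat\Phi e_r$.
\end{lemma}

\begin{proof}
The span is closed, so we may assume that $|u|<1$. Let $n_j:=\hat\Phi e_j-c$. By~\eqref{eqn:funk}, we have $\theta_{n_j}(\hat\Phi v)=cv_j$ whenever $|v|\le1$. Put $w:=\hat\Phi u$, and let $z\le w$ be its projection onto the span of the $n_j$. Suppose that $z\ne w$, so that $\delta:=F(w,z)>0$.

Use the coordinates $\theta$ belonging to $N':=\{n_0,\dots,n_r,w\}$. We have $\theta(z)=(cu,-\delta)$, and $\theta(\hat\Phi v)=(cv,\min_jc(v_j-u_j))$. So, for $v$ close to $u$ and $t$ close to $\delta/2$, the set $\Lambda_{N'}$ contains
\[
\min\big(\theta(\hat\Phi v),\theta(z)+t\big)=(cv,t-\delta).
\]
These points fill an open subset of $\R^{r+2}$, contrary to Lemma~\ref{lem:projection}(iii).
\end{proof}

\section{Flats and simplices}\label{sec:flats}

We now return from the asymptotic cones to $D$ itself. For a chart $a$ and $R>0$, let $T(a,R)\subset D$ be the convex hull of the points $qa(Re_0),\dots,qa(Re_r)$.

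\begin{lemma}\label{lem:morse}
There is a constant $\delta$ such that, for every chart $a$ and every $u\in\A$, the point $qa(u)$ is within $\delta$ of $T(a,R)$ for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Suppose not. Then, there are charts $a_k$, points $u_k$, and radii $R_k\ge k(1+|u_k|)$ such that the functions $f_k(u):=d_H(qa_k(u),T(a_k,R_k))$ satisfy $f_k(u_k)>k$. Let $\epsilon_kR_k$ be the maximum of $f_k$ on the ball $|u|\le R_k$. A point in the span of finitely many points of $\hat Z$ is represented by a sequence of positive combinations of their representatives. So, Lemma~\ref{lem:span}, applied with the scales $R_k$, gives $\lim_\omega\epsilon_k=0$.

Let $v_k$ maximise $f_k(u)-3\epsilon_k|u-u_k|$ on this ball, and put $\lambda_k:=f_k(v_k)$. Then, $k<\lambda_k\le\epsilon_kR_k$ and $|v_k-u_k|\le R_k/3$. Moreover,
\[
f_k(u)\le\lambda_k+3\epsilon_k|u-v_k|,\qquad\text{whenever $|u|\le R_k$}.
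\]

Form the asymptotic cones with base-points $a_k(v_k)$ and scales $\lambda_k$. The balls above exhaust an apartment $A$ through the base-point $o$ of $B$. Let $T\subset\hat Z$ be the ultralimit of the cones over the sets $T(a_k,R_k)$. This set is closed under $\vee$ and under adding constants. Every point of $\Phi(A)$ is within distance $1$ of $T$, and $\Phi(o)$ is at distance exactly $1$.

Let $K$ be the closed ball in $A$ with centre $o$ and radius $4L$. Choose a finite set $N\subset T$ such that each point of $\Phi(K)$ is within $2$ of $N$. Applying Lemma~\ref{lem:cover} to $\pi$, we get $\Phi(o)\in\spn N\subset T$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:boundary}
There is a continuous injection $\beta$ of $\PP$ into the set of extreme points of $\cl D$ with the following properties. Let $a$ be a chart with frame $p_0,\dots,p_r$, and let $T$ be the convex hull of $\beta(p_0),\dots,\beta(p_r)$.
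\begin{enumerate}
\item The set $T$ is an $r$-simplex meeting $D$, and it is the intersection of $\cl D$ with an affine subspace.
\item The set $qa(\A)$ is within $\delta$ of $T\cap D$, and $T\cap D$ is within a bounded distance of $qa(\A)$.
\item For $0\le j\le r$, the face $Q_j:=\face(\beta(p_0)+\dots+\beta(p_j))$ has $\rk Q_j=j+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any sequence $R_k\to\infty$ along which each $qa(R_ke_i)$ converges, to $v_i\in\cl D$ say. Let $T$ be the convex hull of the $v_i$. By Lemma~\ref{lem:morse} and the compactness of balls, $qa(\A)$ is within $\delta$ of $T\cap D$.

Let $D'$ be the intersection of $D$ with the affine hull of $T$. This is a Hilbert geometry of dimension at most $r$, and $qa$ is within $\delta$ of a quasi-isometric embedding of $\A$ in $D'$. By Lemma~\ref{lem:borsuk}, we have $\dim D'=r$, and $D'$ is within a bounded distance of $qa(\A)$, and hence of $T\cap D$. By Lemma~\ref{lem:faces}, every extreme point of $\cl D'$ lies in $T$. So, $T=\cl D'$. This gives (i) and (ii), with $v_i$ in place of $\beta(p_i)$.

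By (i), the face generated by any set of vertices of $T$ contains no other vertex. So, the faces $Q_j$ generated by $v_0,\dots,v_j$ increase strictly. Lemmas~\ref{lem:rank} and~\ref{lem:rankbound} now give (iii). The equality case of Lemma~\ref{lem:rank}, applied to $\{0\}\subset Q_0$, shows that $Q_0$ is a ray. So, $v_0$ is an extreme point of $\cl D$, and similarly for the other vertices.

This reasoning shows that every accumulation point of $qa(Re_i)$, as $R\to\infty$, is an extreme point. By Lemma~\ref{lem:faces}, it lies in the simplex $T$ fixed above, and so is one of its vertices. The set of accumulation points is connected. Hence, $qa(Re_i)$ converges to $v_i$.

Observe that $a(Re_i)=P(x+(e^R-1)p_i)$, with $x\in C_0$. Changing $x$ moves these points by a bounded Hilbert distance. So, by Lemma~\ref{lem:faces}, the limit $v_i$ depends only on $p_i\in\PP$. We define $\beta(p_i)$ to be this limit. Any two distinct points belong to a frame, and so $\beta$ is injective.

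To prove continuity, let $p^{k}\to p_0$, and suppose that $\beta(p^k)\to v$. For large $k$, the points $p^k,p_1,\dots,p_r$ form a frame, and we may choose charts for these frames converging to $a$. Passing to the limit in (ii), we see that $qa(\A)$ is within $\delta$ of the intersection of $D$ with the convex hull of $v,\beta(p_1),\dots,\beta(p_r)$. By Lemma~\ref{lem:faces}, the extreme point $\beta(p_0)$ lies in this convex hull. So, it equals $v$.
\end{proof}

\begin{lemma}\label{lem:lines}
If $p_0$, $p_0'$, and $p_1$ are distinct collinear points of $\PP$, then $\beta(p_1)$ lies in $\face(\beta(p_0)+\beta(p_0'))$. Hence, the preimage under $\beta$ of any face is a subspace of~$\PP$.
\end{lemma}

\begin{proof}
Choose $p_2,\dots,p_r$ that complete any two of the three points to a frame. The vectors $p_0+p_0'$ and $p_0+p_1$ generate the same face of $\cl C_0$, and so each is bounded by a multiple of the other. Thus, for $s\ge t>0$, the vector $sp_0+tp_0'=(s-t)p_0+t(p_0+p_0')$ is uniformly comparable to $sp_0+tp_1$. For $t\ge s$, it is likewise comparable to $tp_0'+sp_1$. So, the flat of the frame containing $p_0$ and $p_0'$ is within a bounded distance of the union of the other two flats. By Proposition~\ref{prop:boundary}(ii), the same is true of the three open simplices in $D$.

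Let $Q:=\face(\beta(p_0)+\beta(p_0'))$. By Lemma~\ref{lem:faces}, we have $Q=\face(y)$ for some point $y$ in one of the other two closed simplices. By symmetry, we may assume that this simplex has vertices $\beta(p_0),\beta(p_1),\dots,\beta(p_r)$. Proposition~\ref{prop:boundary}(i) shows that $Q$ contains no $\beta(p_j)$ with $j\ge2$. So, $y$ lies on the segment from $\beta(p_0)$ to $\beta(p_1)$. Since $Q$ is not a ray, $y\ne\beta(p_0)$. Hence, $\beta(p_1)\in Q$.
\end{proof}

Let $H$ be a hyperplane of $\PP$, spanned by $p_1,\dots,p_r$. The face generated by $\beta(p_1),\dots,\beta(p_r)$ is proper, and by Lemma~\ref{lem:lines} it contains $\beta(H)$. Choose a non-zero linear functional $\eta_H$ that is non-negative on $C$ and vanishes on this face. Define
\[
b(p,H):=\eta_H(\beta(p)),\qquad\text{for all $p\in\PP$}.
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item We have $b(p,H)=0$ if and only if $p\in H$.
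\item If $H$ and $H'$ meet a line $\ell$ of $\PP$ in the same single point, then $b(\cdot,H)$ and $b(\cdot,H')$ are proportional on $\ell$.
\item The convex hull of $\beta(\PP)$ is $\cl D$, and the functionals $\eta_H$ span $V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\notin H$, then $\beta(p)+\beta(p_1)+\dots+\beta(p_r)$ lies in $C$, and so $b(p,H)>0$. This gives (i).

For (ii), take a frame whose first point is the common point and whose second point lies on $\ell$. The face $Q_1$ of Proposition~\ref{prop:boundary} contains $\beta(\ell)$, and both functionals vanish on $Q_0$. Now apply the equality case of Lemma~\ref{lem:rank}.

Any two points of $X$ lie in a flat. So, there is a constant $\delta'$ such that any two points of $D$ are within $\delta'$ of a common simplex $T$ as in Proposition~\ref{prop:boundary}. By Lemma~\ref{lem:faces}, the compact convex hull of $\beta(\PP)$ contains every extreme point of $\cl D$, and so equals $\cl D$.

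For $x,y\in C$, let
\[
d'(x,y):=\sup_{H,H'}\log\frac{\eta_H(x)\eta_{H'}(y)}{\eta_{H'}(x)\eta_H(y)}.
\]
This is a pseudo-metric, and $d'\le d_H$. Equality holds on each $T\cap D$, because the facets of $T$ are cut out by functionals of the form $\eta_H$. Therefore, $d_H\le d'+4\delta'$ everywhere. Suppose that some $v\ne0$ is annihilated by all the $\eta_H$, and take $x\in C$. Then, $d_H(x,x+tv)\le4\delta'$ whenever $x+tv\in C$. This is impossible, since $v$ is not a multiple of $x$, and so the line $x+\R v$ meets $\partial C\setminus\{0\}$.
\end{proof}

\section{Homogeneity}\label{sec:homogeneity}

For points $p$ and $p'$ of $\PP$ lying outside the hyperplanes $H$ and $H'$, define the cross ratio
\[
[p,p';H,H']:=\frac{b(p,H)\,b(p',H')}{b(p,H')\,b(p',H)}.
\]

\begin{lemma}\label{lem:cross}
The cross ratio is invariant under $G$.
\end{lemma}

\begin{proof}
It suffices to consider a central collineation $g$, with centre $o$. Since $\beta$ is continuous and $r\ge2$, we may assume that $p\ne p'$ and that the line $\ell$ joining these points does not contain $o$. By Lemma~\ref{lem:kernel}(ii), the cross ratio depends on $H$ and $H'$ only through their intersections with $\ell$, and likewise after applying $g$. So, we may replace $H$ and $H'$ by hyperplanes through $o$. These are fixed by $g$.

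The point $gp$ lies on the line joining $o$ and $p$, and this line meets both $H$ and $H'$ only at $o$. By Lemma~\ref{lem:kernel}(ii) again, $b(\cdot,H)/b(\cdot,H')$ takes the same value at $p$ and at $gp$. The same holds for $p'$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:action}
There is a continuous injective homomorphism $\rho\colon G\to\coll(D)$ such that $\rho(g)\beta(p)=\beta(gp)$, for all $g\in G$ and $p\in\PP$.
\end{lemma}

\begin{proof}
Fix $g$, and let $\kappa(p,H):=b(gp,gH)/b(p,H)$, for $p\notin H$. By Lemma~\ref{lem:cross}, the ratio $\kappa(p,H)/\kappa(p,H')$ does not depend on $p$. Three hyperplanes never cover $\PP$, so there are positive functions $\mu$ and $\nu$ with $\kappa(p,H)=\mu(p)\nu(H)$. That is,
\[
\eta_{gH}\big(\beta(gp)/\mu(p)\big)=\nu(H)\,\eta_H(\beta(p)),\qquad\text{for all $p$ and $H$}.
\]
The functionals $\eta_H$ span $V^*$. So, the vectors $\beta(gp)/\mu(p)$ satisfy exactly the same linear relations as the vectors $\beta(p)$. Both families generate the cone $\cl C$. Thus, there is a linear automorphism of $C$ taking $\beta(p)$ to $\beta(gp)/\mu(p)$ for all $p$. Let $\rho(g)$ be its projective action.

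A linear map having every $\beta(p)$ as an eigenvector is a scalar, since $\beta(\PP)$ is connected and spans $V$. So, $\rho(g)$ is determined by the equation in the statement, and $\rho$ is a homomorphism. It is injective because $\beta$ is. Its graph is closed because $\beta$ is continuous, and a homomorphism with closed graph between second countable Lie groups is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=G/G_0$. The compact group $\rho(G_0)$ fixes a point $x_0\in D$. The stabiliser of $x_0$ in $\coll(D)$ is compact, and so cannot contain the image of the non-compact simple group $G$. Since $G_0$ is a maximal subgroup of $G$, it is the full stabiliser of $x_0$ in $G$. So, the orbit map gives a continuous injection of $X$ into $D$.

By Lemma~\ref{lem:borsuk}, we have $\dim D=\dim X$, and so the orbit of $x_0$ is open. An open orbit of a group of isometries is also closed. Thus, $G$ acts transitively on $D$.

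Lift each $\rho(g)$ to the linear automorphism of $C$ with determinant $\pm1$. The orbit $\Sigma$ of $x_0$ under these lifts meets each ray of $C$ exactly once, and we identify it with $X$. Let $s$ be a geodesic symmetry of $\Sigma$. Given $x,y\in\Sigma$, let $s'$ be the geodesic symmetry exchanging them. Then, $ss'$ belongs to $G$ and maps $(y,x)$ to $(sx,sy)$. So, $M(sx,sy)=M(y,x)$. It follows that $\lambda x\mapsto s(x)/\lambda$, for $x\in\Sigma$ and $\lambda>0$, is a gauge-reversing self-map of $C$. By~\cite[Theorem~1.1]{walsh}, the cone $C$ is symmetric.

Finally, the invariant Riemannian metric of $P(C)$ pulls back to a $G$-invariant metric on $X$. Since $X$ is irreducible, this is a multiple of the given one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qi}]
By Theorem~\ref{thm:main}, the cone $C$ is symmetric, and $P(C)$ is homothetic to $X=P(C_0)$. In particular, $P(C)$ has no Euclidean factor, and so $C$ is irreducible. It has the same rank and dimension as $C_0$, and is therefore linearly isomorphic to it. So, we may assume that $C=C_0$.

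By~\cite[Theorem~1.1.3]{kl}, every quasi-isometry of $X$ is within bounded distance of a Riemannian isometry. Such an isometry takes flats to flats and preserves the root system. In charts, it is therefore a permutation of the coordinates, up to a sign and a translation. So, it preserves $d_H$. By Walsh's description of the Hilbert isometries~\cite{walsh}, it is the projective action of a gauge-preserving or gauge-reversing map.
\end{proof}

\section{The Thompson geometry}\label{sec:thompson}

We start with two elementary comparisons. First, fix $x_0\in C$, and normalise points of $C$ so that $M(x_0,x)=1$. The Funk distance between normalised points is non-negative, and it follows that $d_T(e^sx,e^ty)$ is comparable to $d_H(x,y)+|s-t|$. So, $(C,d_T)$ is bi-Lipschitz equivalent to $P(C)\times\R$. Second, the map $x\mapsto P(x,1)$ is a bi-Lipschitz bijection from $(C,d_T)$ onto the Hilbert geometry of the cone $C\times(0,\infty)$.

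\begin{proposition}\label{prop:thompson}
Let $X$ be a symmetric space of non-compact type. If $(C,d_T)$ is quasi-isometric to $X\times\R$, then $P(C)$ is quasi-isometric to $X$.
\end{proposition}

\begin{proof}
Let $\hat q\colon X\times\R\to C$ be a quasi-isometry. Given base-points and scales, it induces a bi-Lipschitz bijection $\Psi\colon B\times\R\to\hat Z$.

The space $B\times\R$ satisfies (B1)--(B3), with $r+1$ in place of $r$, if we take its apartments and walls to be the products with $\R$ of those of $B$. The maps $\pi$, $\theta$, and $\pi'$ preserve the order and commute with adding constants, and so are non-expansive on $\hat Z$ and on $\R^N$ with the supremum norm. Thus, the proofs of Lemmas~\ref{lem:projection} and~\ref{lem:cover}--\ref{lem:derivative} apply to $\Psi$. The only change is that we work in $\hat Z$ and $\R^N$ rather than in their quotients, so that all dimensions increase by one.

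Let $K$ be a ball in an apartment $A\times\R$, and choose $N$ as in Lemma~\ref{lem:polyhedral}. Near almost every point of $K$, the map $\theta\Psi$ takes values in a single braid subspace with $r+1$ blocks. By Lemma~\ref{lem:derivative}, its derivative almost everywhere maps the directions of the walls onto hyperplanes of this subspace that contain $\one$. The directions of the walls intersect in the line $\{0\}\times\R$. So, the derivative maps this line onto $\R\one$. Since $\theta$ is isometric on $\Psi(K)$, we conclude that the projection of $\Psi$ to $Z$ is constant on each segment $K\cap(\{a\}\times\R)$.

So, $\Psi$ maps each line $\{a\}\times\R$ into an $\R$-orbit in $\hat Z$. Being bi-Lipschitz, it maps the line onto this orbit. Therefore, the induced map from $B$ to $Z$ is injective.

Define $q(x):=P(\hat q(x,0))$. This map satisfies the upper bound in the definition of a quasi-isometric embedding. If the lower bound failed, there would be points $x_k$ and $y_k$ with $\lambda_k:=d(x_k,y_k)\to\infty$ and $d_H(qx_k,qy_k)/\lambda_k\to0$. This would contradict the injectivity just proved. So, $q$ is a quasi-isometric embedding.

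Lemma~\ref{lem:borsuk}, applied to the Hilbert geometry of $C\times(0,\infty)$, gives $\dim V=\dim X+1$. Hence, $\dim P(C)=\dim X$, and the same lemma shows that $q$ is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thompson}]
The Thompson geometry of $C_0$ is quasi-isometric to $P(C_0)\times\R$. So, by Proposition~\ref{prop:thompson}, the Hilbert geometry of the given cone is quasi-isometric to $P(C_0)$. The conclusion follows from Corollary~\ref{cor:qi}.
\end{proof}

\end{document}
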